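\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\AdS}{\mathrm{AdS}_3}
\newcommand{\Sp}{\mathrm S^3}
\newcommand{\To}{\mathrm T^4}
\newcommand{\PSU}{\mathrm{PSU}(1,1|2)}
\newcommand{\Lag}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\diag}{diag}

\title{An integrable elliptic deformation of the $\AdS\times\Sp$ supercoset\\ to all orders in fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

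\begin{document}
\maketitle

\begin{abstract}
We construct an elliptic deformation of the supercoset sigma model that describes the curved part of the $\AdS\times\Sp\times\To$ superstring.
The action contains all 16 coset fermions to all orders, is $\kappa$-symmetric, and has a manifest $\PSU$ symmetry.
We prove that its equations of motion are equivalent to the flatness of a Lax connection whose spectral parameter lives on a torus, and that the resulting conserved charges are in involution.
In the rational limit the model becomes the Metsaev-Tseytlin supercoset.
At quadratic order in fermions it is the Green-Schwarz string on an elliptic supergravity background, whose Ramond-Ramond fluxes we find in terms of Weierstrass functions.
For generic deformation parameters every member of the known supersymmetric family of backgrounds is obtained in this way.
\end{abstract}

\section{Introduction}

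The principal chiral model on $\mathrm{SU}(2)$ has integrable deformations of trigonometric and elliptic type~\cite{Cherednik}, and the same is true of the bosonic string on $\AdS\times\Sp$.
The trigonometric deformation is known to extend to the superstring.
With Ramond-Ramond (R-R) flux, the curved part of $\AdS\times\Sp\times\To$ is described by the Metsaev-Tseytlin sigma model~\cite{MT,BPR} on the supercoset~\cite{BSZ}
\begin{equation}\label{eq:coset}
\frac{\PSU\times\PSU}{\mathrm{SU}(1,1)\times\mathrm{SU}(2)}~.
\end{equation}
Its Yang-Baxter deformations~\cite{DMV,Hoare14} include a trigonometric model that preserves one copy of $\PSU$~\cite{HST}.
They come with an action, a Lax connection and a $\kappa$-symmetry that are exact in the fermions.

The study of the elliptic case was initiated by Hoare, Retore and Seibold~\cite{HRS}.
They computed the bosonic tree-level S-matrix and embedded the elliptic metric in type IIB supergravity, with R-R fluxes labelled by four vectors $\bx^{(j)}\in\mathbb R^4$.
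They left open whether any of these backgrounds is supersymmetric or integrable.
Hoare and Seibold~\cite{HS} then showed that, for generic deformation parameters, 8 supersymmetries are preserved precisely when the four vectors span a plane, which leaves a one-parameter family of fluxes.
On this family the massive tree-level S-matrix, computed to quadratic order in fermions, satisfies the classical Yang-Baxter equation.
More recently, Le Meur and Seibold found that Neveu-Schwarz flux breaks integrability~\cite{LS1}, and that the analogous $\AdS\times\Sp\times\Sp\times\mathrm S^1$ background has no supersymmetry~\cite{LS2}.

The evidence for integrability in the presence of fermions is thus perturbative.
An elliptic deformation of the supercoset~\eqref{eq:coset}, valid to all orders in fermions, is posed as an open problem in~\cite{LS1}.

\medskip

In this paper we construct such a deformation.
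It is a real sigma model with 6 bosons and 16 fermions, which depends on the three parameters $\alpha_a$ of the elliptic metric and on one further real parameter.
We establish the following properties.
\begin{enumerate}
\item The action has global $\PSU$ symmetry and local $\kappa$-symmetry, to all orders in fermions.
\item The equations of motion are equivalent to the flatness of an elliptic Lax connection, and the charges obtained from its monodromy are in involution, again to all orders in fermions.
\item The rational limit is the Metsaev-Tseytlin model on~\eqref{eq:coset}.
\item To quadratic order in fermions, the action is the coset sector of the Green-Schwarz action on a background of~\cite{HRS} with coplanar $\bx^{(j)}$. In the range~\eqref{eq:range}, every real coplanar background arises.
\end{enumerate}
Like the undeformed supercoset, the model does not contain the torus bosons or the 16 non-coset fermions.
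We compare it with the ten-dimensional Green-Schwarz action only at quadratic order.

\medskip

Our approach builds on four-dimensional Chern-Simons theory, although we use no result from it without proof.
The description of a Lax connection by two connections on the target space is due to Costello and Yamazaki~\cite{CY} (see also~\cite{Derryberry}), and the action as a sum of residues is modelled on~\cite{DLMV}.
The pole orders at the branch points, and their link to $\kappa$-symmetry, are those of the rational superstring as formulated by Costello and Stefa\'nski~\cite{CS}.
The bosonic elliptic data are those of Lacroix and Wallberg~\cite{LW}, which rest on the $\mathbb Z_2\times\mathbb Z_2$ grading of~\cite{Belavin}.
Elliptic r-matrices for $\mathfrak{psl}(n|n)$ and $\mathfrak{gl}(2|2)$ appear in~\cite{LeSe,C22}.

Two further ingredients are needed for the superstring.
The first is a set of fermionic functions on the torus with two square-root branch points, twisted by an outer automorphism of $\mathfrak{psl}(2|2)$.
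The twist turns out to be the free parameter in the R-R fluxes.
The second is that only 8 of the fermions belong to a group-valued field.
The other 8 describe a singular gauge transformation at one of the branch points.

The paper is organised as follows.
We define the model in sec.~\ref{sec:model}, and prove its integrability and $\kappa$-symmetry in sec.~\ref{sec:int}.
The rational limit is taken in sec.~\ref{sec:rat} and the supergravity background is identified in sec.~\ref{sec:sugra}.
We conclude in sec.~\ref{sec:conc}.
Our conventions for elliptic functions and Dirac matrices are collected in apps.~\ref{app:ell} and~\ref{app:dirac}.

\section{Elliptic deformation of the supercoset}\label{sec:model}

In this section we introduce the space of functions in which the Lax connection takes values, and use it to write down the action.

\subsection{Superalgebra and parameters}

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices and $\tau_0=1$.
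For $\mu,\nu\in\{0,1,2,3\}$ we define $\mu\oplus\nu$ by $\tau_\mu\tau_\nu\propto\tau_{\mu\oplus\nu}$, and signs $\epsilon_{\mu a}$ by $\tau_a\tau_\mu\tau_a=\epsilon_{\mu a}\tau_\mu$.
Whenever $a,b,c$ appear together they are a permutation of $1,2,3$.
A basis of $\g=\mathfrak{psl}(2|2)=\g_0\oplus\g_1$ is
\begin{equation}
T_a=\begin{pmatrix}\tau_a&0\\0&0\end{pmatrix},\quad
T'_a=\begin{pmatrix}0&0\\0&\tau_a\end{pmatrix},\quad
Q_{\mu,+}=\begin{pmatrix}0&\tau_\mu\\0&0\end{pmatrix},\quad
Q_{\mu,-}=\begin{pmatrix}0&0\\\tau_\mu&0\end{pmatrix}.
\end{equation}
The $Q_{\mu,s}$ always come with anticommuting coefficients.
The bracket is then the commutator modulo the identity, and $(X,Y)=\frac12\STr(XY)$ is symmetric, invariant and non-degenerate.
The bracket adds the labels $\mu$ using $\oplus$ and conserves the charge $s$, while the form pairs equal labels and opposite charges.
Three numbers $\alpha_a$ define a diagonal operator $\alpha$ on $\g_0$, acting equally on $T_a$ and $T'_a$.
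Similarly, eight numbers $f_{\mu,s}$ define a diagonal operator $f$ on $\g_1$.

For a bosonic group element $g$ with $j=g^{-1}dg$, the elliptic metric of~\cite{HRS}, with $\AdS$ and $\Sp$ deformed equally, is $(j,\alpha j)$.
The parameter $\alpha_2$ multiplies the time-like direction.
We work in the range
\begin{equation}\label{eq:range}
\alpha_2>\alpha_1,\alpha_3>0~,\qquad \alpha_1\neq\alpha_3~,\qquad \alpha_2\neq\alpha_1+\alpha_3~,
\end{equation}
which is the range of~\cite{HS} with its boundary and two hypersurfaces removed, and set
\begin{equation}
\Delta=\sqrt{\alpha_1\alpha_2\alpha_3}~,\qquad m_a=\frac{\alpha_b+\alpha_c-\alpha_a}{\Delta}\neq0~.
\end{equation}
Let $\wp$ be the Weierstrass function with $\wp(\omega_a)=e_a=\frac13\sum_{i=1}^3\alpha_i^{-1}-\alpha_a^{-1}$.
Its period lattice $\Lambda$ is rectangular, and since $e_2$ is the largest root we can take $\omega_2>0$.
There is a unique $v\in(0,\omega_2)$ with $\wp(v)-e_a=\alpha_a^{-1}$.
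In terms of the functions $\sigma_\mu$ and $\phi_\mu=\sigma_\mu/\sigma$ of app.~\ref{app:ell},
\begin{equation}\label{eq:values}
\phi_a(v)=\alpha_a^{-1/2}~,\qquad \wp'(v)=-2/\Delta~,\qquad \phi_a(2v)=\tfrac12m_a~.
\end{equation}
The last parameter of the model is a point $p$ with
\begin{equation}\label{eq:p}
\operatorname{Re}p=\tfrac12\omega_2~.
\end{equation}
The zeros of $\sigma_\mu$ have real part in $\omega_2\mathbb Z$, and $m_2\ne0$ implies $v\neq\frac12\omega_2$.
Therefore $\sigma_\mu(p)$ and $\sigma_\mu(p\pm v)$ are all non-zero.

\subsection{Functions on the spectral curve}

We denote the spectral parameter by $u$, and define local coordinates $z_\pm=\sqrt{v\mp u}$ at $u=\pm v$ and
\begin{equation}
r(u)=\frac{\sqrt{\sigma(v-u)\sigma(v+u)}}{\sigma(v)}=r_0z_\pm+O(z_\pm^3)~,\qquad r_0=\frac{\sqrt{\sigma(2v)}}{\sigma(v)}~.
\end{equation}
All roots are positive for $-v<u<v$.
With $\eta=\zeta(\omega_2)$, the basic functions are
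\begin{equation}\label{eq:wf}
w_a^\pm(u)=\frac{\phi_a(v\mp u)}{\phi_a(v)}~,\qquad
f_{\mu,s}(u)=e^{s\eta u/2}\,\frac{\sigma_\mu(p-su)}{\sigma_\mu(p)\,r(u)}~.
\end{equation}
They equal 1 at $u=0$.
The $w^\pm_a$ are the coefficients of the bosonic Lax connection~\cite{Cherednik,LW}.
Near $u=\pm v$ we have $w^\pm=\sqrt\alpha\,z_\pm^{-2}+O(1)$ and $f=c_\pm z_\pm^{-1}+O(z_\pm)$, where the diagonal operators $c_\pm$ are invertible because $\sigma_\mu(p\pm v)\ne0$.

Let $\cR$ be the space of $\g$-valued functions of $u$, regular away from $\pm v+\Lambda$, such that
\begin{itemize}
\item the components along $T_a$ and $T'_a$ are $\phi_a$ times elliptic functions,
\item the component along $Q_{\mu,s}$ is $f_{\mu,s}$ times an elliptic function.
\end{itemize}
The ratios $\phi_a\phi_b/\phi_c$, $\phi_af_{\mu,s}/f_{\mu\oplus a,s}$ and $f_{\mu,+}f_{\nu,-}/\phi_{\mu\oplus\nu}$ are elliptic.
Hence $\cR$ is a Lie algebra, and $(X,Y)$ is elliptic for $X,Y\in\cR$.
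Since $\phi_a'/\phi_a$ and $f'/f$ are elliptic, $\cR$ is also closed under $\partial_u$.
Besides~\eqref{eq:wf}, we will use the fermionic coefficient functions
\begin{equation}\label{eq:K}
K^-_{\mu,s}(u)=-r_0\,e^{s\eta(u+v)/2}\,\frac{\sigma(u)\,\sigma_\mu(p-s(u+v))}{\sigma(v)\,\sigma_\mu(p)\,\sigma(u+v)\,r(u)}~,\qquad K^+_{\mu,s}(u)=K^-_{\mu,-s}(-u)~.
\end{equation}
The ratios $K^\pm/f$ are elliptic, and $K^\pm(0)=0$.
Near $\pm v$ we have $K^\pm=z_\pm^{-3}+O(z_\pm^{-1})$, while at the opposite points
\begin{equation}\label{eq:S}
K^-=-\frac{S}{2z_+}+O(z_+)~,\qquad K^+=-\frac{S^t}{2z_-}+O(z_-)~,\qquad
S_{\mu,s}=2e^{s\eta v}\,\frac{\sigma_\mu(p-2sv)}{\sigma_\mu(p)\,\sigma(2v)}~.
\end{equation}
Here $S^t_{\mu,s}=S_{\mu,-s}$ is the transpose with respect to $(\,,\,)$.

Next, let $\cD$ be the Lie algebra of triples made of a Laurent series in $z_+$, a Laurent series in $z_-$ and a Taylor series in $u$.
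In the Laurent series the even powers have coefficients in $\g_0$ and the odd powers in $\g_1$.
Expanding at $v$, $-v$ and $0$ embeds $\cR$ in $\cD$.
We equip $\cD$ with the invariant form
\begin{equation}
\pair XY=\sum_{u=v,-v,0}\Res\,\varpi\,(X,Y)~,\qquad \varpi=\frac\Delta2\big(\wp(u)-\wp(v)\big)du~.
\end{equation}
The residue theorem gives $\pair\cR\cR=0$.
To keep track of pole orders we define
\begin{equation}
U_{m,n}=\big\{X\in\cD:\ X=\big(O(z_+^{-m}),\,O(z_-^{-n}),\,O(u)\big)\big\}~,\qquad V_+=U_{2,1}~,\qquad V_-=U_{1,2}~.
\end{equation}
Near $\pm v$ we have $\varpi=z_\pm^2(1+O(z_\pm^2))du$, and $(X,Y)$ is even in $z_\pm$.
So if $X\in U_{m,n}$ and $Y\in U_{m',n'}$ with $m+m'\le5$ and $n+n'\leq5$, then
\begin{equation}\label{eq:pairing}
\pair XY=-(X,Y)\big|_{z_+^{-4}}+(X,Y)\big|_{z_-^{-4}}~.
\end{equation}
In particular $\pair{V_+}{V_-}=0$ and $\pair{U_{0,0}}{U_{3,3}}=0$.
Moreover, the form is a non-degenerate pairing between $V_+/U_{0,0}$ and $U_{3,3}/V_-$, both of which have dimension $(6|16)$.

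The construction relies on the two decompositions
\begin{equation}\label{eq:split}
\cD=\cR\oplus V_+=\cR\oplus V_-~.
\end{equation}
To prove them, take any element of $\cD$.
The poles not allowed in $V_\pm$ can be removed, starting from the highest, by subtracting multiples of $\partial_u^nw^+$, $\partial_u^nw^-$, $\partial_u^nK^+$ and $\partial_u^nK^-$.
The value at $u=0$ is then removed using $w^\pm$ and $f$.
This shows that $\cD=\cR+V_\pm$.
If $X\in\cR\cap V_\pm$, divide each of its components by the corresponding $w_a^\pm$ or $f_{\mu,s}$.
The quotient is elliptic with at most one simple pole per cell, so it is constant.
It vanishes at $u=0$, hence $X=0$.
We write $\Pi_\pm$ for the projector onto $\cR$ along $V_\pm$, which is computed by the finite procedure just described.

\subsection{Action and Lax connection}

The fields of the model are a supergroup element $g\in\PSU$ and a fermion $\psi\in\g_1$.
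They parametrise a target space $\cM$ of dimension $(6|16)$.
With $J=g^{-1}dg=J^{(0)}+J^{(1)}\in\g_0\oplus\g_1$, we define
\begin{equation}
h=\exp(\psi/z_+)~,\qquad \gamma=(h,\,1,\,g^{-1})~,\qquad k=d\gamma\,\gamma^{-1}=(dh\,h^{-1},\,0,\,-J)~.
\end{equation}
We now introduce two $\cR$-valued one-forms $A^\pm$ on $\cM$ by requiring
\begin{equation}\label{eq:Adef}
\hat A^\pm\equiv\gamma^{-1}A^\pm\gamma+\gamma^{-1}d\gamma=\Ad_\gamma^{-1}(A^\pm+k)\in V_\pm~.
\end{equation}
Thus $A^\pm$ equals $J$ at $u=0$, and has the pole structure of the usual superstring Lax connection at $u=-v$.
At $u=v$ it has this pole structure only after a gauge transformation by $h$.

These conditions have a unique solution.
Let $H=(\Ad_h^{-1},1,1)$.
Since $\Ad_g$ preserves the condition at $u=0$, eq.~\eqref{eq:Adef} says that $\Pi_\pm H(A^\pm+k)=0$.
The operator $1-H$ has positive degree in the 8 anticommuting components of $\psi$, so $\Pi_\pm H=1-\Pi_\pm(1-H)$ is invertible on $\cR$.
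It follows that
\begin{equation}\label{eq:Asol}
\cD=\cR\oplus\Ad_\gamma V_\pm~,\qquad
A^\pm=\sum_{n=0}^8\big(\Pi_\pm(1-H)\big)^n\,\Pi_\pm\big(-h^{-1}dh,\,0,\,J\big)~.
\end{equation}

We use worldsheet coordinates $(t,x)$ with $\partial_\pm=\partial_t\pm\partial_x$, and a subscript $\pm$ on a one-form denotes its value on $\partial_\pm$.
The Lax connection and the action in conformal gauge are
\begin{equation}\label{eq:action}
\boxed{~L_\pm=A^\pm(\partial_\pm)~,\qquad \mathcal S=\frac12\int dt\,dx\,\Lag~,\qquad \Lag=\pair{k_+}{L_-}-\pair{k_-}{L_+}~.}
\end{equation}
Written out, the Lagrangian is
\begin{equation}
\Lag=\frac\Delta2\Big[(J_-,\partial_uL_+)-(J_+,\partial_uL_-)\Big]_{u=0}
+\Res_{u=v}\varpi\Big[(\partial_+h\,h^{-1},L_-)-(\partial_-h\,h^{-1},L_+)\Big]~.
\end{equation}
It is bilinear in $(J,d\psi)$ with coefficients polynomial in $\psi$.
It therefore has the sigma model form $\Lag=(G+B)(\partial_+,\partial_-)$, and couples to a worldsheet metric in the standard way.
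It is invariant under $g\to g_0g$ for constant $g_0\in\PSU$.

For $\psi=0$ we find $L_\pm=w^\pm J^{(0)}_\pm+fJ_\pm^{(1)}$.
Using $\partial_uw^\pm(0)=\pm\alpha/\Delta$, the Lagrangian becomes
\begin{equation}
\Lag\big|_{\psi=0}=(J_+,\mathcal OJ_-)~,\qquad \mathcal O\big|_{\g_0}=\alpha~,\qquad
\mathcal O\,Q_{\mu,s}=s\Delta\Big(\frac{\sigma_\mu'(p)}{\sigma_\mu(p)}-\frac\eta2\Big)Q_{\mu,s}~.
\end{equation}
The bosonic truncation is thus the elliptic $\AdS\times\Sp$ sigma model of~\cite{HRS}.

\subsection{Reality and supervielbein}

The real form $\mathfrak{psu}(1,1|2)$ is fixed by the antilinear automorphism $\iota(X)=-\Sigma X^\dagger\Sigma$, with $\Sigma=\diag(\tau_2,1)$.
This preserves the directions $T_a$ and $T'_a$, and exchanges $Q_{\mu,s}$ with $Q_{\mu\oplus2,-s}$.
Condition~\eqref{eq:p} reads $\bar p=\omega_2-p$, so the identity~\eqref{eq:shift} gives, for real $u$,
\begin{equation}\label{eq:conj}
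\overline{e^{s\eta u/2}\,\frac{\sigma_\mu(p-su)}{\sigma_\mu(p)}}=e^{-s\eta u/2}\,\frac{\sigma_{\mu\oplus2}(p+su)}{\sigma_{\mu\oplus2}(p)}~.
\end{equation}
Hence the map $X(u)\mapsto\iota(X(\bar u))$ preserves $\cR$.
It also preserves $V_\pm$ and conjugates $\pair{\,}{\,}$.
For real $g$ and $\psi$ it fixes $\gamma$, and therefore fixes $A^\pm$ by uniqueness.
The action is then real.

The geometry of $\cM$ is encoded in the leading coefficients
\begin{equation}\label{eq:frame}
\begin{aligned}
\hat A^+&=E^1z_+^{-2}+\dots~,&\qquad \hat A^-&=\Theta^1z_+^{-1}+\dots&\qquad&\text{at }u=v~,\\
\hat A^-&=E^2z_-^{-2}+\dots~,&\qquad \hat A^+&=\Theta^2z_-^{-1}+\dots&\qquad&\text{at }u=-v~.
\end{aligned}
\end{equation}
Using $\pair\cR\cR=0$ and $\pair{V_+}{V_-}=0$, the metric is
\begin{equation}\label{eq:metric}
G=\pair k{A^--A^+}=\pair{\hat A^\pm}{\hat A^--\hat A^+}=(E^1,E^1)=(E^2,E^2)~.
\end{equation}

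We will need three further facts about tangent vectors $\delta$ to $\cM$.
\begin{enumerate}
\item[(a)] \emph{The map $\delta\mapsto\hat A^+(\delta)$ is an isomorphism from $T\cM$ to $V_+/U_{0,0}$.}
At $\psi=0$ the coefficients of $z_+^{-2}$, $z_+^{-1}$ and $z_-^{-1}$ in $\hat A^+$ are $\sqrt\alpha J^{(0)}$, $c_+J^{(1)}+d\psi$ and $c_-J^{(1)}$.
These form a coframe, and nilpotent corrections do not affect invertibility.
\item[(b)] \emph{If $E^1(\delta)=0$ then $A^+(\delta)=A^-(\delta)$.}
In this case $\hat A^+(\delta)\in U_{1,1}\subset V_-$, and the solution of~\eqref{eq:Adef} is unique.
By (a), the values $\Theta^1(\delta)$ and $\Theta^2(\delta)$ can then be prescribed freely.
\item[(c)] \emph{If $W\in\cR\cap\Ad_\gamma U_{3,3}$ and $\pair{k(\delta)}W=0$ for all $\delta$, then $W=0$.}
Indeed, $\pair{k(\delta)}W=\pair{\hat A^+(\delta)}{\Ad_\gamma^{-1}W}$.
By (a) and the non-degeneracy noted below~\eqref{eq:pairing}, we have $W\in\Ad_\gamma V_-$, and this vanishes by~\eqref{eq:Asol}.
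\end{enumerate}

\section{Integrability and \texorpdfstring{$\kappa$}{kappa}-symmetry}\label{sec:int}

In this section we compute the variation of the action and derive from it the Lax equation, the $\kappa$-symmetry and the involution of the conserved charges.
We do not expand in the fermions at any point.

\subsection{Variation of the action}

First we observe that, for any three tangent vectors,
\begin{equation}\label{eq:noWZ}
\pair{k(\delta_1)}{[k(\delta_2),k(\delta_3)]}=0~.
\end{equation}
At $u=0$ the form $k$ is independent of $u$, and $\varpi$ has no residue.
At $u=v$ we apply the automorphism that reverses the sign of $\g_1$.
It preserves $(\,,\,)$ and sends $h$ to $h^{-1}$, hence $k$ to $-\Ad_h^{-1}k$.
The left-hand side of~\eqref{eq:noWZ} is therefore equal to minus itself.

Now vary the fields, and write $\xi=k(\delta)=\delta\gamma\,\gamma^{-1}$ and $D_\pm=\partial_\pm+[L_\pm,\,\cdot\,]$.
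Then
\begin{equation}\label{eq:deltas}
\delta k_\pm=\partial_\pm\xi+[\xi,k_\pm]~,\qquad \delta\hat L_\pm=\Ad_\gamma^{-1}(\delta L_\pm+D_\pm\xi)\in V_\pm~,
\end{equation}
where $\hat L_\pm=\hat A^\pm(\partial_\pm)$.
We have $\pair{\hat L_\mp}{\delta\hat L_\pm}=0$ and $\pair{L_\mp}{\delta L_\pm}=0$, which allows us to eliminate $\delta L_\pm$:
\begin{equation}
\pair{k_\mp}{\delta L_\pm}=-\pair{L_\mp+k_\mp}{D_\pm\xi}~.
\end{equation}
Substituting this into the variation of~\eqref{eq:action}, the terms $\pair\xi{[k_\pm,L_\mp]}$ cancel and we are left with
\begin{equation}
\delta\Lag=\pair{\partial_+\xi}{2L_-+k_-}-\pair{\partial_-\xi}{2L_++k_+}-2\pair\xi{[L_+,L_-]}~.
\end{equation}
We integrate by parts and use $\partial_+k_--\partial_-k_+=[k_+,k_-]$ together with~\eqref{eq:noWZ}.
The result is
\begin{equation}\label{eq:var}
\begin{gathered}
\delta\Lag=-2\pair\xi F+\partial_+\pair\xi{2L_-+k_-}-\partial_-\pair\xi{2L_++k_+}~,\\
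F=\partial_+L_--\partial_-L_++[L_+,L_-]~.
\end{gathered}
\end{equation}

\subsection{Lax equation}

The curvature $F$ lies in the Lie algebra $\cR$.
Furthermore, $\hat F=\Ad_\gamma^{-1}F$ is the curvature of $\hat L_\pm\in V_\pm$, so it lies in $U_{3,3}$.
By~\eqref{eq:var}, the equations of motion state that $\pair{k(\delta)}F=0$ for all $\delta$.
Fact (c) then shows that
\begin{equation}
\text{the equations of motion for $g$ and $\psi$ hold}\quad\Longleftrightarrow\quad F(u)=0\ \text{ for all }u~.
\end{equation}
As usual, the Virasoro constraints $G_{++}=G_{--}=0$ are imposed in addition.

For later use we note that, with $\simeq$ denoting equality up to total derivatives,
\begin{equation}\label{eq:var2}
\delta\Lag\simeq-2\pair{\hat A^+(\delta)}{\hat F}~,\qquad
\hat F\big|_{z_+^{-3}}=[E^1_+,\Theta^1_-]~,\qquad \hat F\big|_{z_-^{-3}}=-[E^2_-,\Theta^2_+]~.
\end{equation}

\subsection{\texorpdfstring{$\kappa$}{kappa}-symmetry}

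For $X=\diag(X',X'')\in\g_0$ let $X^\vee=\diag(X',-X'')$.
On the upper off-diagonal block $Y$ we have $\ad_XY=X'Y-YX''$ and $\ad_{X^\vee}Y=X'Y+YX''$, and similarly on the lower block.
The square of a traceless $2\times2$ matrix is a multiple of the identity, so
\begin{equation}\label{eq:cliff}
\ad_X\ad_{X^\vee}=\ad_{X^\vee}\ad_X=(X,X)\qquad\text{on }\g_1~.
\end{equation}
Given arbitrary $\g_1$-valued functions $\kappa^1$ and $\kappa^2$ on the worldsheet, fact (b) allows us to define a variation by
\begin{equation}
E^1(\delta)=0~,\qquad\Theta^1(\delta)=[(E^1_+)^\vee,\kappa^1]~,\qquad\Theta^2(\delta)=[(E^2_-)^\vee,\kappa^2]~.
\end{equation}
From~\eqref{eq:var2}, \eqref{eq:pairing}, \eqref{eq:cliff} and~\eqref{eq:metric} we obtain
\begin{equation}
\begin{aligned}
\delta\Lag&\simeq2\big(\Theta^1(\delta),[E^1_+,\Theta^1_-]\big)+2\big(\Theta^2(\delta),[E^2_-,\Theta^2_+]\big)\\
&=-2G_{++}(\kappa^1,\Theta^1_-)-2G_{--}(\kappa^2,\Theta^2_+)~.
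\end{aligned}
\end{equation}
A change of the worldsheet metric that tilts its null directions, $\partial_\pm\to\partial_\pm+b_\pm\partial_\mp$, changes $\Lag$ by $b_+G_{--}+b_-G_{++}$.
The action is therefore invariant if we take
\begin{equation}
b_-=2(\kappa^1,\Theta^1_-)~,\qquad b_+=2(\kappa^2,\Theta^2_+)~.
\end{equation}
Every worldsheet metric is locally conformally flat, so this proves the invariance in general.
For a non-zero null vector $X$, the operator $\ad_{X^\vee}$ is Clifford multiplication by $X$ (app.~\ref{app:dirac}) and has rank 4 on $\g_1$.
When the Virasoro constraints hold and $E^1_+,E^2_-\neq0$, there are thus 8 independent $\kappa$-symmetries, as for the undeformed supercoset.

\subsection{Involution of the conserved charges}

We now consider closed strings.
Let $\ell=\frac12(L_+-L_-)$ be the spatial component of the Lax connection, and let $I(u)$ be the supertrace of a power of its monodromy in a finite-dimensional representation of $\g$, for example the adjoint.
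These quantities are conserved by the Lax equation.
To compute their brackets we extend $\ell$ away from the fermionic constraints, as is done for $\mathrm{AdS}_5\times\mathrm S^5$ in~\cite{Magro,Vicedo}, and then adapt the standard argument for Lax equations on curves~\cite{RS}.

The total derivatives in~\eqref{eq:var} show that the canonical momentum is
\begin{equation}\label{eq:mom}
\pi(\delta)=-\pair{k(\delta)}{2\ell+k_x}~.
\end{equation}
For a given loop in $\cM$, let us allow any $\ell(x)\in\cR$ such that $\hat\ell=\Ad_\gamma^{-1}(\ell+k_x)\in U_{3,3}$.
By~\eqref{eq:Asol}, at each $x$ these form an affine space modelled on $U_{3,3}/V_-$, of dimension $(6|16)$.
By (c), eq.~\eqref{eq:mom} identifies this space with the cotangent space of $\cM$.
In this way $\ell$ and $I(u)$ become functions on the unconstrained phase space.

The momenta that come from velocities are those with $\hat\ell\in U_{2,2}$.
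To see this, note that the elements of this subspace are labelled by the coefficient of $z_+^{-2}$, which for $\ell=\frac12(L_+-L_-)$ is the arbitrary vector $\frac12E^1_+$.
The 16 fermionic constraints and the two Virasoro constraints are therefore
\begin{equation}\label{eq:constraints}
\hat\ell\,\big|_{z_\pm^{-3}}=0~,\qquad \Res_{u=\pm v}\varpi\,(\hat\ell,\hat\ell)=0~.
\end{equation}
The symplectic form is the exterior derivative of $\int dx\,\pi$.
Using $\delta_1\xi_2-\delta_2\xi_1=[\xi_1,\xi_2]$ and~\eqref{eq:noWZ}, and writing $D=\partial_x+[\ell,\,\cdot\,]$, it is
\begin{equation}\label{eq:sympl}
\Omega(\delta_1,\delta_2)=2\int dx\,\Big(\pair{\xi_1}{\delta_2\ell+D\xi_2}-\pair{\xi_2}{\delta_1\ell}\Big)~.
\end{equation}

Fix a generic point $u_1$.
We have $\delta I(u_1)=\int dx\,(N,\delta\ell(u_1))$ for a periodic function $N(x)\in\g$, and the gauge invariance of $I(u_1)$ gives $\partial_xN+[\ell(u_1),N]=0$.
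Choose a function $Y(x;u)$ with the same properties as an element of $\cR$, except for an additional simple pole at $u_1$ with $\Res_{u_1}\varpi Y=N$.
For instance, we can take $\zeta(u-u_1)-\zeta(u-v)$ times a suitable combination of $w^+$ and $f$.
By~\eqref{eq:Asol} and (a) we have $\cD=\cR+k(T\cM)+\Ad_\gamma U_{0,0}$.
After adding an element of $\cR$ to $Y$, there is therefore a variation $\delta_1$ of $(g,\psi)$ such that
\begin{equation}
y\equiv\Ad_\gamma^{-1}(\xi_1-Y)\in U_{0,0}~.
\end{equation}
We complete it by setting $\delta_1\ell=-DY$.
The pole at $u_1$ cancels by the equation for $N$, so $\delta_1\ell\in\cR$.
As in~\eqref{eq:deltas},
\begin{equation}\label{eq:flow}
\delta_1\hat\ell=\partial_xy+[\hat\ell,y]\in U_{3,3}~,
\end{equation}
hence $\delta_1$ is tangent to the phase space.

Now substitute $\xi_1=Y+\Ad_\gamma y$ into~\eqref{eq:sympl}.
The term $\pair y{\delta_2\hat\ell}$ vanishes because $\pair{U_{0,0}}{U_{3,3}}=0$, and $\pair Y{D\xi_2}+\pair{\xi_2}{DY}$ is a total derivative.
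The residue theorem then gives
\begin{equation}
\Omega(\delta_1,\delta_2)=2\int dx\,\pair Y{\delta_2\ell}=-2\int dx\,\Res_{u_1}\varpi\,(Y,\delta_2\ell)=-2\,\delta_2I(u_1)~.
\end{equation}
Up to a constant, $\delta_1$ is therefore the Hamiltonian vector field of $I(u_1)$.
At any other point $u_2$ it acts on $\ell(u_2)$ as a periodic gauge transformation, which leaves all invariants of the monodromy unchanged.
We conclude that, for any two such invariants,
\begin{equation}
\{I(u_1),I'(u_2)\}=0~.
\end{equation}
This extends from generic points to all regular points by analyticity.
Finally, $y$ is regular at $\pm v$.
The flow~\eqref{eq:flow} therefore rotates the fermionic constraints in~\eqref{eq:constraints} into themselves and leaves the Virasoro constraints invariant.
The $I(u)$ are thus first class, and their Dirac brackets also vanish on the constraint surface.

\section{Rational limit}\label{sec:rat}

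In this section we show that the model is a deformation of the supercoset~\eqref{eq:coset}.
We rescale $\Lambda$ and $p$ by a common factor and send it to infinity, keeping $v$ fixed.
Then $\alpha_a\to v^2$ and
\begin{equation}
w^\pm\to\frac v{v\mp u}~,\qquad f\to\frac v{\sqrt{v^2-u^2}}~,\qquad K^\pm\to\text{const}\times\frac u{(v\mp u)\sqrt{v^2-u^2}}~.
\end{equation}
The projectors $\Pi_\pm$ are built from these functions, so they converge, and so do $A^\pm$ and $\Lag$.
In the limit, $\cR$ consists of the functions on the sphere that have poles only at $\pm v$, are odd around these points in their fermionic components, and vanish at $u=\infty$.
In the coordinate $z=\sqrt{(v-u)/(v+u)}$, the points $u=0$ and $u=\infty$ are $z=1$ and $z=i$, and
\begin{equation}
\varpi=2v^2\,d\Big(\frac1{z^4-1}\Big)~.
\end{equation}

Let $\tilde h=\exp(\tilde\psi/z)$ with $\tilde\psi=\psi/\sqrt{2v}$.
Then $h^{-1}\tilde h$ is regular at $u=v$ and $\tilde h$ is regular at $u=-v$.
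The gauge transform $\tilde L=\tilde h^{-1}L\tilde h+\tilde h^{-1}d\tilde h$ therefore has the same pole orders as $\hat L$ at both points, which means that
\begin{equation}
\tilde L_\pm=\mathsf A_\pm+z^{\mp2}\,\mathsf P_\pm+z^{-1}\mathsf Q_\pm+z\,\tilde{\mathsf Q}_\pm~.
\end{equation}
Its values at $z=1$ and $z=i$ are the Maurer-Cartan forms $J_L$ and $J_R$ of $g_L=ge^{\tilde\psi}$ and $g_R=e^{-i\tilde\psi}$.
It follows that
\begin{equation}
\mathsf A,\mathsf P=\tfrac12\big(J_L^{(0)}\pm J_R^{(0)}\big)~,\qquad
\mathsf Q,\tilde{\mathsf Q}=\tfrac12\big(J_L^{(1)}\pm iJ_R^{(1)}\big)~.
\end{equation}
This is the usual Lax connection of the supercoset~\cite{BPR,BSZ}, in the gauge where the bosonic part of $g_R$ is the identity.

To compare the actions, we apply the definition~\eqref{eq:action} to $\tilde L$.
We now take $\cR$ to be all Laurent polynomials in $z$ of the correct parity, with $\gamma=g_L^{-1}$ at $z=1$, $\gamma=g_R^{-1}$ at $z=i$, and $\gamma=1$ at the branch points.
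Evaluating the residues gives
\begin{equation}
\begin{aligned}
\tilde\Lag&=\frac{v^2}2\sum_{z=1,i}\Big[(\tilde L_+,z\partial_z\tilde L_-)-(\tilde L_-,z\partial_z\tilde L_+)\Big]\\
&=4v^2\Big[(\mathsf P_+,\mathsf P_-)+\tfrac12(\mathsf Q_+,\tilde{\mathsf Q}_-)-\tfrac12(\tilde{\mathsf Q}_+,\mathsf Q_-)\Big]~,
\end{aligned}
\end{equation}
which is the Metsaev-Tseytlin Lagrangian.
The derivation of~\eqref{eq:var2} applies to $\tilde\Lag$ without change.
Its right-hand side is a sum of residues at $\pm v$, and it is unaffected by gauge transformations that are regular there, since $\pair{U_{0,0}}{U_{3,3}}=0$.
Hence $\Lag$ and $\tilde\Lag$ have the same variation and differ by a total derivative.

\section{Supergravity background}\label{sec:sugra}

In this section we expand the action to quadratic order in fermions and read off the R-R fluxes.
Extracting the background from the one-forms that enter the Lax connection parallels the treatment of Yang-Baxter models in~\cite{BW}.

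\subsection{Action to quadratic order in fermions}

We write $g=g_be^\chi$, with $g_b$ bosonic and $\chi\in\g_1$, and define
\begin{equation}
j=g_b^{-1}dg_b~,\qquad e=\sqrt\alpha\,j~,\qquad\theta^1=c_+\chi+\psi~,\qquad\theta^2=c_-\chi~.
\end{equation}
At zeroth order in fermions $A^\pm=w^\pm j$ and $E^1=E^2=e$.
By~\eqref{eq:values}, the value of $A^\pm$ at $u=\mp v$ is $\frac12me$.
The connection
\begin{equation}
\nabla=d+\tfrac12[me,\,\cdot\,]
\end{equation}
is metric, and it is torsion-free because $\frac12(m_a+m_b)=\alpha_c/\Delta$.
It is therefore the Levi-Civita connection.

Let $D^\pm=d+[w^\pm j,\,\cdot\,]$, and write the term of $A^\pm$ linear in fermions as $D^\pm(f\chi)+n^\pm$.
Then $n^\pm\in\cR$, and the condition at $u=0$ gives $n^\pm(0)=0$.
The term of $\hat A^\pm$ linear in fermions is
\begin{equation}
D^\pm\big(\theta^1z_+^{-1}+O(z_+)\big)+n^\pm\quad\text{at }u=v~,\qquad
D^\pm\big(\theta^2z_-^{-1}+O(z_-)\big)+n^\pm\quad\text{at }u=-v~.
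\end{equation}
The third-order poles must cancel, which fixes $n^+=-K^+[e,\theta^1]$ and $n^-=-K^-[e,\theta^2]$.
Using~\eqref{eq:S}, we find to linear order
\begin{equation}\label{eq:Theta}
\Theta^1=\nabla\theta^1+\tfrac12S[e,\theta^2]~,\qquad\Theta^2=\nabla\theta^2+\tfrac12S^t[e,\theta^1]~.
\end{equation}

To obtain the quadratic Lagrangian $\Lag_2$, we apply~\eqref{eq:var2} to the variation $\delta\chi=\chi$, $\delta\psi=\psi$, under which $\delta\Lag_2=2\Lag_2$.
To linear order, the coefficients of $z_+^{-1}$ and $z_-^{-1}$ in $\hat A^+(\delta)$ are $\theta^1$ and $\theta^2$.
The coefficient of $z_+^{-2}$ is a fermion bilinear without derivatives.
It multiplies the bosonic equation of motion, and is removed by shifting $g_b$ by a fermion bilinear.
After this redefinition,
\begin{equation}\label{eq:quad}
\Lag\simeq(e_+,e_-)+(\theta^1,[e_+,\Theta^1_-])+(\theta^2,[e_-,\Theta^2_+])+O(\theta^4)~.
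\end{equation}

\subsection{Ramond-Ramond fluxes}

Let us recall the backgrounds of~\cite{HRS}.
They have constant dilaton, $H_3=F_1=0$, and
\begin{equation}
F_3=F_3^{(4)}~,\qquad F_5=\sum_{i=1}^3F_3^{(i)}\wedge J_2^{(i)}~,\qquad F_3^{(i)}=\sum_{n=1}^4\bx^{(n)}_i\,\mathsf f^{(n)}~.
\end{equation}
Here the $J_2^{(i)}$ are constant two-forms on the torus, with $J_2^{(1)}=e^{67}-e^{89}$, and
\begin{equation}
\begin{aligned}
\mathsf f^{(1)}&=2(e^{135}-e^{024})~,&\qquad \mathsf f^{(2)}&=-2(e^{123}+e^{045})~,\\
\mathsf f^{(3)}&=2(e^{234}-e^{015})~,&\qquad \mathsf f^{(4)}&=2(e^{012}+e^{345})~,
\end{aligned}
\end{equation}
in the frame of app.~\ref{app:dirac}.
Define $X_0=\bx^{(4)}$, $X_1=-i\bx^{(1)}$, $X_2=\bx^{(2)}$ and $X_3=i\bx^{(3)}$.
The six conditions derived in sec.~7 of~\cite{HRS} for a solution of type IIB supergravity are then
\begin{equation}\label{eq:sugra}
X_0\cdot X_0-X_a\cdot X_a=\frac{\alpha_b+\alpha_c-\alpha_a}{\alpha_b\alpha_c}~,\qquad X_0\cdot X_a=X_b\cdot X_c~,
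\end{equation}
where the dot product is complex bilinear.
It is convenient to change basis to
\begin{equation}
\by_\mu=X_0+\sum_{a=1}^3\epsilon_{\mu a}X_a~.
\end{equation}
The $\bx^{(n)}$ are real if and only if $\bar\by_\mu=\by_{\mu\oplus2}$.
We have $\by_0\cdot\by_a=(X_0+X_a)^2-(X_b+X_c)^2$ and $\by_b\cdot\by_c=(X_0-X_a)^2-(X_b-X_c)^2$.
Since $\frac12m_a(m_b+m_c)$ equals the right-hand side of the first equation in~\eqref{eq:sugra}, the supergravity conditions are equivalent to
\begin{equation}\label{eq:sugra2}
\by_0\cdot\by_a=\by_b\cdot\by_c=m_bm_c~.
\end{equation}

For constant dilaton and $H_3=F_1=0$, the quadratic Green-Schwarz Lagrangian~\cite{CLPS,Wulff} is proportional to
\begin{equation}\label{eq:GS}
\begin{gathered}
\bar\theta^1\Gamma(e_+)\Big(\nabla_-\theta^1+\tfrac18\mathcal F_+\Gamma(e_-)\theta^2\Big)+\bar\theta^2\Gamma(e_-)\Big(\nabla_+\theta^2+\tfrac18\mathcal F_-\Gamma(e_+)\theta^1\Big)~,\\
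\mathcal F_\pm=-\Gamma(F_3)\mp\tfrac12\Gamma(F_5)~,
\end{gathered}
\end{equation}
where $\Gamma$ maps $e^{A\cdots B}$ to $\Gamma^{A\cdots B}$.
The coset sector is obtained by keeping the torus bosons constant and imposing $\Gamma^{6789}\theta^I=\theta^I$.
Suppose that only the components $i=4$ and $i=1$ of the $\bx^{(n)}$ are non-zero.
In app.~\ref{app:dirac} we identify the coset spinors with $\g_1$, and show that $\mathcal F_\pm$ then act on $Q_{\mu,s}$ as $-4\big[(\by_\mu)_4\pm is(\by_\mu)_1\big]$.
After sending $\theta^2\to-\theta^2$ and rescaling the fermions by a common factor, eq.~\eqref{eq:GS} is thus the fermionic part of~\eqref{eq:quad}, provided that
\begin{equation}\label{eq:flux}
(\by_\mu)_4\pm i(\by_\mu)_1=S_{\mu,\pm}=2e^{\pm\eta v}\,\frac{\sigma_\mu(p\mp2v)}{\sigma_\mu(p)\,\sigma(2v)}~.
\end{equation}

These are the fluxes of our model.
They are real, because~\eqref{eq:conj} at $u=2v$ gives $\bar S_{\mu,s}=S_{\mu\oplus2,-s}$.
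Their scalar products are $\by_\mu\cdot\by_\nu=\frac12(S_{\mu,+}S_{\nu,-}+S_{\mu,-}S_{\nu,+})$.
The identities~\eqref{eq:add} with $q=2v$ give
\begin{equation}\label{eq:gram}
\begin{aligned}
\by_\mu\cdot\by_\nu&=4\phi_b(2v)\phi_c(2v)=m_bm_c\qquad\text{for }\mu\oplus\nu=a~,\\
\by_\mu\cdot\by_\mu&=4\big(\wp(2v)-\wp(p+\omega_\mu)\big)~.
\end{aligned}
\end{equation}
The first line is exactly~\eqref{eq:sugra2}.
Therefore the background solves the type IIB supergravity equations for every $p$.

\subsection{The supersymmetric family}

It remains to show that all real coplanar solutions of~\eqref{eq:sugra} arise.
For such a solution, the Gram matrix of the $\by_\mu$ has rank at most 2.
Its off-diagonal entries are fixed by~\eqref{eq:sugra2}, and we write its diagonal entries as $4(\wp(2v)-t_\mu)$.
Consider the minor with rows $0,a,b$ and columns $0,a,c$.
Using $m_a^2=4(\wp(2v)-e_a)$, it equals
\begin{equation}
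16\,m_bm_c\Big[(t_0-e_a)(t_a-e_a)-(e_a-e_b)(e_a-e_c)\Big]~.
\end{equation}
This must vanish, and $m_bm_c\ne0$.
Choosing $p$ with $\wp(p)=t_0$, the half-period formula~\eqref{eq:half} gives $t_a=\wp(p+\omega_a)$.

Reality requires $\bar t_0=t_2$, that is, $\bar p\equiv\pm p+\omega_2$ modulo $\Lambda$.
The upper sign is impossible because $\bar p-p$ is imaginary.
The lower sign gives~\eqref{eq:p}, after a shift by a period and, if necessary, $p\to-p$.
The Gram matrix is now~\eqref{eq:gram}, and it determines the real vectors $\bx^{(n)}$ up to $\mathrm O(4)$.
Hence, in the range~\eqref{eq:range}, every real coplanar solution is~\eqref{eq:flux} up to the $\mathrm O(4)$ T-duality rotations of the torus.
By the criterion of~\cite{HS} recalled in the introduction, for generic $\alpha_a$ these include all the backgrounds of~\cite{HRS} with 8 supersymmetries.

As a check, eq.~\eqref{eq:gram} gives $\by_3\cdot\by_3-m_2^2=4(e_2-t_3)$.
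Since $\bar t_3=t_1$, the half-period formula implies
\begin{equation}
\big|\by_3\cdot\by_3-m_2^2\big|^2=16(e_2-e_1)(e_2-e_3)=\frac{16(\alpha_2-\alpha_1)(\alpha_2-\alpha_3)}{\alpha_1\alpha_2^2\alpha_3}~.
\end{equation}
This reproduces eq.~(2.40) of~\cite{HS}, which was found there from the Killing spinors of the pp-wave limit.
Up to its sign, the angle that labels their family is the phase of $e_2-\wp(p+\omega_3)$.

\section{Conclusions}\label{sec:conc}

We have constructed an elliptic deformation of the $\AdS\times\Sp$ supercoset sigma model, given by eqs.~\eqref{eq:Asol} and~\eqref{eq:action}.
To all orders in fermions it is supersymmetric and $\kappa$-symmetric, and it has a Lax connection whose monodromy generates charges in involution.
Its R-R fluxes~\eqref{eq:flux} sweep out the supersymmetric family of elliptic backgrounds.
The free parameter of that family is the point $p$ that twists the fermions around the spectral curve.

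Two questions about the relation to ten dimensions remain.
We have not included the non-coset fermions.
We have also not proved that the terms beyond quadratic order coincide with those of the type IIB superspace action truncated to the coset sector.
The supervielbein~\eqref{eq:frame} provides a starting point for checking the superspace constraints directly.

The construction also sheds some light on the negative results of~\cite{LS1,LS2}.
In four-dimensional Chern-Simons theory a Wess-Zumino term comes from a residue of $\varpi$, and a one-form with a single pole on a torus has none.
For $\mathfrak d(2,1;\alpha)$, the conjugations by $\tau_1$ and by $\tau_2$ in all three $\mathfrak{sl}(2)$ factors anticommute on the fermions, so the grading used in sec.~\ref{sec:model} does not exist.
These observations are obstructions to our method and are not no-go theorems.

Finally, it would be interesting to use the Lax connection to find the classical spectral curve and the hidden symmetries of the light-cone gauge theory, with a view to the exact S-matrix.
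Splitting the double pole of $\varpi$ into two simple poles may also lead to the elliptic $\lambda$-deformation asked for in~\cite{HRS}.

\appendix

\section{Elliptic functions}\label{app:ell}

We use the Weierstrass functions $\wp$, $\zeta$ and $\sigma$ with half-periods $\omega_a$, and set $\omega_0=0$~\cite{WW}.
We define
\begin{equation}
\sigma_0=\sigma~,\qquad\sigma_a(u)=e^{\zeta(\omega_a)u}\,\frac{\sigma(\omega_a-u)}{\sigma(\omega_a)}~,\qquad\phi_\mu=\frac{\sigma_\mu}\sigma~.
\end{equation}
The function $\phi_a$ is odd and behaves as $u^{-1}+O(u)$.
It has one simple pole and one simple zero per cell, and is real on the real axis when the $e_a$ are real.
The standard identities that we need are
\begin{gather}
\phi_\mu(u+2\omega_a)=\epsilon_{\mu a}\phi_\mu(u)~,\qquad\phi_a^2=\wp-e_a~,\qquad\phi_a'=-\phi_b\phi_c~,\\
\phi_a(2u)=\frac{\phi_a^2\phi_b^2+\phi_a^2\phi_c^2-\phi_b^2\phi_c^2}{2\phi_1\phi_2\phi_3}(u)~,\\
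\sigma_\mu(\omega_2-u)=\text{const}\times e^{-\eta u}\sigma_{\mu\oplus2}(u)~,\label{eq:shift}\\
\big(\wp(u)-e_a\big)\big(\wp(u+\omega_a)-e_a\big)=(e_a-e_b)(e_a-e_c)~.\label{eq:half}
\end{gather}
A ratio $\sigma(u-u_1)\sigma(u-u_2)/\big(\sigma(u-u_3)\sigma(u-u_4)\big)$ is elliptic if $u_1+u_2=u_3+u_4$.
Together with the first identity above, this gives the periodicity statements of sec.~\ref{sec:model}.

In sec.~\ref{sec:sugra} we also use
\begin{equation}\label{eq:add}
\frac{\sigma_\mu(p-q)\sigma_\nu(p+q)+\sigma_\mu(p+q)\sigma_\nu(p-q)}{2\,\sigma_\mu(p)\sigma_\nu(p)\,\sigma(q)^2}=
\begin{cases}\phi_b(q)\phi_c(q)&\mu\oplus\nu=a~,\\ \wp(q)-\wp(p+\omega_\mu)&\mu=\nu~.\end{cases}
\end{equation}
As functions of $q$, both sides are even, transform like $\phi_{\mu\oplus\nu}$ under the periods, and have the single pole $q^{-2}$ in each cell.
Their difference is therefore constant.
For $\mu\neq\nu$ it changes sign under some period, so it is zero.
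For $\mu=\nu$ both sides vanish at $q=p+\omega_\mu$.

\section{Dirac matrices}\label{app:dirac}

By~\eqref{eq:cliff}, the operators
\begin{equation}
\Gamma(X)=\begin{pmatrix}0&\ad_{X^\vee}\\\ad_X&0\end{pmatrix}~,\qquad X\in\g_0~,
\end{equation}
represent the six-dimensional Clifford algebra on $\g_1\oplus\g_1$.
The two summands are the two chiralities.
Each consists of two Weyl spinors labelled by $s$, and the $\theta^I$ lie in the first summand.
Since $\ad_X$ is antisymmetric, $(\,,\,)$ is a Lorentz-invariant pairing of the two chiralities, and it is antisymmetric in the doublet index $s$.
It is thus the charge conjugation pairing of symplectic Majorana-Weyl spinors, and $(\theta,[X,\theta'])\propto\bar\theta\,\Gamma(X)\theta'$.
The adjoint action of $\g_0$ on $\g_1$ is the spin lift of its action on $\g_0$.

Ten-dimensional chiral spinors with $\Gamma^{6789}=1$ are six-dimensional Weyl spinors carrying such a doublet index.
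We choose the basis of the doublet so that $\Gamma^{67}=-\Gamma^{89}=is$, which gives $\frac12\Gamma(J_2^{(1)})=is$.

The frame of~\cite{HRS} is $e^A=(t^A,e)$, with
\begin{equation}
(t^0,\dots,t^5)=(iT_2,\ T_1,\ T_3,\ -iT'_2,\ -iT'_1,\ -iT'_3)~,
\end{equation}
and $\Gamma^A=\Gamma(t^A)$.
For distinct indices, $\Gamma^{ABC}$ maps the second summand to the first by $\ad_{(t^A)^\vee}\ad_{t^B}\ad_{(t^C)^\vee}$.
Multiplying the Pauli matrices, we find that on $Q_{\mu,s}$, for both values of $s$,
\begin{equation}
\begin{aligned}
\Gamma^{012}&=\Gamma^{345}=1~,&\qquad\Gamma^{135}&=-\Gamma^{024}=-i\epsilon_{\mu1}~,\\
\Gamma^{123}&=\Gamma^{045}=-\epsilon_{\mu2}~,&\qquad\Gamma^{234}&=-\Gamma^{015}=i\epsilon_{\mu3}~.
\end{aligned}
\end{equation}
Hence $\Gamma(F_3^{(i)})$ acts on $Q_{\mu,s}$ as $4(\by_\mu)_i$.
When only $F_3^{(4)}$ and $F_3^{(1)}$ are non-zero, it follows that $\mathcal F_\pm=-4\big[(\by_\mu)_4\pm is(\by_\mu)_1\big]$, as used in sec.~\ref{sec:sugra}.

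\end{document}
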